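\documentclass[a4paper,12pt,reqno,twoside]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage[hmargin=2.5cm,vmargin=2.5cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Lip}{Lip}
\newcommand\cA{{\mathcal A}}
\newcommand\cC{{\mathcal C}}
\newcommand\cD{{\mathcal D}}
\newcommand\cL{{\mathcal L}}
\newcommand\cN{{\mathcal N}}
\newcommand\bE{{\mathbb E}}
\newcommand\bR{{\mathbb R}}
\newcommand\tT{\widetilde T}
\newcommand\tL{\widetilde{\mathcal L}}
\newcommand\ve{\varepsilon}

\title[An elementary CLT for time-dependent intermittent maps]{An elementary proof of the central limit theorem with a rate for time-dependent intermittent maps}
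\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the multivariate central limit theorem of Hella and Lepp\"anen for time-dependent compositions of Pomeau--Manneville maps with parameters at most $\beta_*<1/3$. The error obtained is $O(N^{-1/2})$. The dynamical part of the proof rests on the monotonicity of densities, and the probabilistic part on Taylor's formula. Distortion estimates, inducing, functional correlation bounds and Stein's equation are not needed. One further step gives the univariate theorem in the Wasserstein metric.
\end{abstract}

\maketitle

\section{Introduction}

This paper returns to the work \cite{HL} of Hella and Lepp\"anen on compositions $\tT_n=T_n\circ\cdots\circ T_1$ of intermittent interval maps, whose parameters vary arbitrarily in $[0,\beta_*]$ with $\beta_*<1/3$. For a Lipschitz observable $f:[0,1]\to\bR^d$ and a suitable initial measure $\mu$, their main theorem compares
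\begin{equation}\label{eq:W}
W=\frac1{\sqrt N}\sum_{i=0}^{N-1}\bigl(f\circ\tT_i-\mu(f\circ\tT_i)\bigr)
\end{equation}
with the normal law of the same covariance. The error for smooth test functions is $O(N^{\beta_*-1/2}(\log N)^{1/\beta_*})$. Lepp\"anen and Stenlund \cite{LS} later improved this to $O(N^{-1/2})$. Both proofs have three layers:
\begin{itemize}
\item[(1)] Polynomial loss of memory. This was proved in \cite{AHNTV} by perturbing the transfer operators and controlling distortion, following \cite{LSV}. The sharp rate was obtained in \cite{KL} by inducing and coupling.
\smallskip
\item[(2)] The functional correlation bound of \cite{L}, which decouples blocks of a trajectory inside a nonlinear function.
\smallskip
\item[(3)] Stein's method, as adapted in \cite{H} or \cite{LS}. It removes a window from the middle of the sum, so that past and future occur inside the same function. This is why (2) is required.
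\end{itemize}

Our aim is a simpler proof that relies on none of these results. In place of (3) we remove the summands one at a time from the left, as in Lindeberg's method. Only bounded functions of the future then occur, and (2) disappears. The obstacle is that the covariance increments of a non-stationary sum need not be positive semidefinite, so there may be no Gaussian vector to put in place of a summand. We overcome it by adding a single Gaussian vector of bounded covariance at the start. As for (1), we prove it directly, with the sharp rate. The mass of a decreasing density that crosses the point $1/2$ reappears, up to a fixed factor, as a constant function, and constants can be cancelled between two densities.

The rates below are already known from \cite{LS,KL}; the contribution is the proof. Several of its ingredients have a history. The use of decreasing densities and lower bounds for piecewise convex maps goes back to Lasota and Yorke \cite{LY}, and is also behind the cones of \cite{LSV}. Cancelling common parts of densities is the usual coupling method; see \cite{Y,KL}. Cui and Lepp\"anen \cite{CL} recently coupled decreasing densities to obtain exponential memory loss for random convex maps. Writing a Lipschitz multiple of a density as a difference of monotone functions is a device from \cite{LSV,L}.

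Lindeberg's method \cite{Lin} was developed for dependent sequences by Rio \cite{R}, Dedecker and Rio \cite{DR}, and Neumann \cite{N}, among others. The double telescoping in Lemma~\ref{lem:step} is of the kind used in \cite{R,DR}, and is a one-sided counterpart of the decomposition of Sunklodas \cite{S} employed in \cite{LS}. Smoothing by an extra Gaussian variable is also classical; see \cite{B}. For other limit theorems for these compositions we refer to \cite{NTV} and to the recent papers \cite{HaL,FW}, the last two of which are based on functional correlation bounds.

\subsection{Notation}
We write $m$ for Lebesgue measure on $[0,1]$, $m(\phi)=\int\phi\,dm$, and $\|\cdot\|_1$ for the norm of $L^1(m)$. The quantity $\|D^kh\|_\infty$ is the largest supremum norm of a partial derivative of $h$ of order $k$, and $\|f\|_{\Lip}=\|f\|_\infty+\Lip(f)$. For vectors $v,w$ we set $v\otimes w=vw^{\mathsf T}$. For matrices, $A:B=\sum_{i,j}A_{ij}B_{ij}$, and $A\ge B$ means that $A-B$ is positive semidefinite. Given $B\ge0$, we denote by $Z_B$ a random vector with law $\cN(0,B)$, and put
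\[
h_B(x)=\bE h(x+Z_B),\qquad \Phi_B(h)=\bE h(Z_B).
\]
Thus $(h_B)_{B'}=h_{B+B'}$. ``Decreasing'' is meant in the weak sense. Constants $C$, and those implied by $O(\cdot)$, may change from line to line. They never depend on $N$, on the test function, or on the sequence of maps.

\subsection{Outline of the paper}
Section~\ref{sec:results} states the results. Section~\ref{sec:main} contains the whole proof of the main theorem. Section~\ref{sec:wass} adds the step needed for the Wasserstein metric.

\section{Results}\label{sec:results}

For $0\le\alpha<1$, the map of \cite{LSV} is
\[
T_\alpha(x)=\begin{cases}x(1+2^\alpha x^\alpha),&0\le x<1/2,\\ 2x-1,&1/2\le x\le1.\end{cases}
\]
Fix $\beta_*\in(0,1/3)$. A sequence $T_n=T_{\alpha_n}$, $n\ge1$, is \emph{admissible} if $0\le\alpha_n\le\beta_*$ for every $n$. We set $\tT_0=\mathrm{id}$. Let $\cD$ be the cone of decreasing integrable functions $\phi:(0,1]\to[0,\infty)$, and put
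\[
\|\phi\|_*=\sup_{0<x\le1}x^{\beta_*}\phi(x).
\]

Throughout, $\mu$ is a probability measure with a density $\phi_\mu\in\cD$ such that $\|\phi_\mu\|_*<\infty$. This covers the densities in the cone $\cC_*(\beta_*)$ of \cite{HL}, which by definition lie in $\cD$ and satisfy $\|\phi_\mu\|_*\le2^{\beta_*}(2+\beta_*)$. With $W$ as in \eqref{eq:W}, let $\Sigma_N=\mu(W\otimes W)$, and write $\sigma_N^2=\Sigma_N$ if $d=1$. The constants in this section depend only on $\beta_*$, $d$, $\|f\|_{\Lip}$ and $\|\phi_\mu\|_*$.

\begin{thm}\label{thm:main}
Let $(T_n)$ be admissible and let $f:[0,1]\to\bR^d$ be Lipschitz. If $h:\bR^d\to\bR$ is three times differentiable with bounded derivatives of orders $1,2,3$, then for all $N\ge1$,
\[
|\mu(h(W))-\Phi_{\Sigma_N}(h)|\le C\bigl(\|D^1h\|_\infty+\|D^3h\|_\infty\bigr)N^{-1/2}.
\]
\end{thm}

The matrix $\Sigma_N$ is allowed to be singular. For $d=1$, let $Z\sim\cN(0,1)$, and let $d_{\mathscr W}(Y,Y')$ be the supremum of $|\bE h(Y)-\bE h(Y')|$ over all $1$-Lipschitz functions $h$.

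\begin{thm}\label{thm:wass}
Let $(T_n)$ be admissible and let $f:[0,1]\to\bR$ be Lipschitz. If $N\ge2$ and $\sigma_N>0$, then
\[
d_{\mathscr W}(W,\sigma_NZ)\le C\sigma_N^{-2}N^{-1/2}\log N.
\]
\end{thm}

\begin{cor}
In the setting of Theorem~\ref{thm:wass}, the sum $S=\sqrt N\,W$ satisfies
\[
d_{\mathscr W}\bigl(S/\sqrt{\Var S},Z\bigr)\le CN(\Var S)^{-3/2}\log N.
\]
\end{cor}

\begin{proof}
The left side equals $\sigma_N^{-1}d_{\mathscr W}(W,\sigma_NZ)$, and $\Var S=N\sigma_N^2$.
\end{proof}

\begin{remark}
For $N\ge2$, both $N^{-1/2}$ and $N^{-1/2}\log N$ are at most $CN^{\beta_*-1/2}(\log N)^{1/\beta_*}$. Hence these three statements contain Theorem~2.1, Theorem~2.2 and Corollary~2.3 of \cite{HL}. In \cite{LS} the Wasserstein bound is obtained without the logarithm. The random and quasistatic applications in \cite{HL} combine the two theorems with a separate study of the limiting covariance, which we do not revisit.
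\end{remark}

\section{Proof for Theorem \ref{thm:main}}\label{sec:main}

\subsection{Lindeberg's method}
Let $X_0,\dots,X_{N-1}$ be centered random vectors in $\bR^d$. We work with the tail sums
\[
S_n=\sum_{i=n}^{N-1}X_i,\qquad V_n=\bE(S_n\otimes S_n),\qquad \Delta_n=V_n-V_{n+1},
\]
where $S_N=0$. Let $L>0$, and let $\rho\ge0$ be a decreasing sequence with $\sum_{p\ge0}(p+1)\rho(p)<\infty$. In this subsection constants depend only on $d$, $L$ and $\rho$.

\begin{thm}\label{thm:lind}
Assume the following two conditions.
\begin{itemize}
\item[(A1)] $\|X_i\|_\infty\le L$ for every $i$.
\item[(A2)] If $i\le j\le k$, if $\xi$ is a component of $X_j$ or of $X_i\otimes X_j$, and if $G$ is a bounded measurable function of $(X_k,\dots,X_{N-1})$, then
\[
|\Cov(\xi,G)|\le L\rho(k-j)\|G\|_\infty.
\]
\end{itemize}
Then there are matrices $B_n\ge I+\Cov(X_0+\dots+X_{n-1})$ such that every Lipschitz function $h:\bR^d\to\bR$ satisfies
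\[
|\bE h(S_0)-\Phi_{V_0}(h)|\le C\Bigl(\Lip(h)+\sum_{n=0}^{N-1}\|D^3h_{B_n}\|_\infty\Bigr).
\]
\end{thm}

The conditions give $\bE(X_i\otimes X_j)=O(\rho(|i-j|))$. Consequently, for every $n$ and every interval of indices $\Lambda$,
\begin{equation}\label{eq:cross}
\Delta_n=O(1),\qquad \sum_{i\in\Lambda}\sum_{j\notin\Lambda}\bE(X_i\otimes X_j)=O(1),
\end{equation}
since the double sum has at most $2p$ terms with $|i-j|=p$. We first compute the effect of removing one summand.

\begin{lem}\label{lem:step}
Assume (A1) and (A2). For smooth $H:\bR^d\to\bR$ and $0\le n<N$,
\[
\bE H(S_n)-\bE H(S_{n+1})=\tfrac12\Delta_n:\bE D^2H(S_{n+1})+O(\|D^3H\|_\infty).
\]
\end{lem}

\begin{proof}
We may assume $\|D^3H\|_\infty\le1$. Put $U_k=D^2H(S_k)$. Then $U_k-U_{k+1}=O(1)$, and $U_N$ is not random. Taylor's formula gives
\begin{align*}
H(S_n)-H(S_{n+1})&=X_n\cdot\nabla H(S_{n+1})+\tfrac12(X_n\otimes X_n):U_{n+1}+O(1),\\
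\nabla H(S_j)-\nabla H(S_{j+1})&=U_{j+1}X_j+R_j,
\end{align*}
where $R_j=O(1)$ is a function of $(X_j,\dots,X_{N-1})$. Sum the second line over $j>n$ and substitute it into the first. We have $\bE X_n\cdot\nabla H(0)=0$, and $\bE(X_n\cdot R_j)=O(\rho(j-n))$ by (A2). Thus, with $\xi_n=\frac12X_n\otimes X_n$ and $\xi_j=X_n\otimes X_j$ for $j>n$,
\[
\bE H(S_n)-\bE H(S_{n+1})=\sum_{j\ge n}\bE(\xi_j:U_{j+1})+O(1).
\]
Since $U_{n+1}$ is symmetric, $\frac12\Delta_n:\bE U_{n+1}=\sum_{j\ge n}\bE\xi_j:\bE U_{n+1}$. The $j$th terms of these two sums differ by
\[
\bE\xi_j:\bE(U_{j+1}-U_{n+1})+\sum_{k=j+1}^{N-1}\bE\bigl[(\xi_j-\bE\xi_j):(U_k-U_{k+1})\bigr].
\]
The first term is $O((j-n)\rho(j-n))$. The $k$th term of the sum is $O(\rho(k-j))$ by (A2). It is also $O(\rho(j-n))$: use $\bE\xi_j=O(\rho(j-n))$, and apply (A2) to $X_n$ and the bounded vector $(U_k-U_{k+1})X_j$. The total difference is therefore at most a constant times
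\[
\sum_{p\ge0}p\rho(p)+\sum_{p,q\ge0}\rho(\max\{p,q\})=\sum_{p\ge0}(3p+1)\rho(p)<\infty.\qedhere
\]
\end{proof}

\begin{proof}[Proof for Theorem \ref{thm:lind}]
By \eqref{eq:cross}, $V_0-V_n=\Cov(X_0+\dots+X_{n-1})+O(1)$. So there is a constant $b$ such that, for all $n$,
\[
B_n:=V_0-V_n+bI\ge I+\Cov(X_0+\dots+X_{n-1})\qquad\text{and}\qquad bI+\Delta_n\ge0.
\]
Set $E_n=\bE h_{B_n+bI}(S_n)$. Then $E_0=\bE h_{2bI}(S_0)$ and $E_N=\Phi_{V_0}(h_{2bI})$, while $\|h_{2bI}-h\|_\infty\le C\Lip(h)$. It therefore suffices to show that $E_n-E_{n+1}=O(\|D^3H\|_\infty)$, where $H=h_{B_n}$.

Because $B_{n+1}=B_n+\Delta_n$, we have
\[
E_n=\bE H_{bI}(S_n),\qquad E_{n+1}=\bE H_{bI+\Delta_n}(S_{n+1}).
\]
For $0\le B\le CI$, Taylor's formula gives $H_B=H+\frac12B:D^2H+O(\|D^3H\|_\infty)$. Moreover, $D^2H(S_n)-D^2H(S_{n+1})=O(\|D^3H\|_\infty)$, so the terms containing $b$ cancel up to this error:
\[
E_n-E_{n+1}=\bE H(S_n)-\bE H(S_{n+1})-\tfrac12\Delta_n:\bE D^2H(S_{n+1})+O(\|D^3H\|_\infty).
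\]
Lemma~\ref{lem:step} finishes the proof.
\end{proof}

\subsection{Loss of memory}
From now on $\beta=\beta_*$, $\gamma=1/\beta-1>2$ and $\rho(n)=(n+1)^{-\gamma}$. In this subsection constants depend only on $\beta$. Each statement holds for every admissible sequence, and so also for its shifts.

Let $g_n:[0,1]\to[0,1/2]$ be the inverse of the left branch of $T_n$. It is increasing and concave, with $g_n(0)=0$, $g_n(1)=1/2$ and $g_n'\ge1/3$. The transfer operator of $T_n$ is given on $(0,1]$ by
\begin{equation}\label{eq:L}
\cL_n\phi(x)=\cA_n\phi(x)+\tfrac12\phi\bigl(\tfrac{1+x}2\bigr),\qquad \cA_n\phi=g_n'\cdot\phi\circ g_n.
\end{equation}
It is positive, preserves integrals and does not increase $\|\cdot\|_1$. Each of the two terms in \eqref{eq:L} maps $\cD$ into $\cD$. We write $\tL_n=\cL_n\cdots\cL_1$.

Put $u=(2g_n(x))^{\alpha_n}\le1$. Then $x=g_n(x)(1+u)\le2g_n(x)$, so $u\ge x^\beta$. Also $g_n'(x)\le(1+u)^{-1}$. For $0\le u\le1$ we have $(1+u)^{\beta-1}\le(1+u)^{-1/2}\le1-u/4$ and $(1+u)^\beta\ge1+\beta u/2$. Hence
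\begin{equation}\label{eq:g}
g_n'(x)g_n(x)^{-\beta}\le x^{-\beta}-\tfrac14,\qquad g_n(x)^{-\beta}\ge x^{-\beta}+\tfrac\beta2.
\end{equation}
Iterating the second inequality gives
\begin{equation}\label{eq:eps}
g_{n+1}\circ\dots\circ g_{n+k}(1)\le\ve_k:=(1+\beta k/2)^{-1/\beta}.
\end{equation}

\begin{lem}\label{lem:bounds}
For all $n\ge0$ and $\phi\in\cD$ we have $\|\tL_n\phi\|_*\le6\|\phi\|_*$. Moreover, $\tL_n1\ge\kappa$ for a constant $\kappa\in(0,1)$.
\end{lem}

\begin{proof}
Suppose $\phi\le Ax^{-\beta}$ with $A\ge4m(\phi)$. The last term of \eqref{eq:L} is at most $\frac12\phi(\frac12)\le m(\phi)$, so \eqref{eq:g} yields $\cL_n\phi\le A(x^{-\beta}-\frac14)+m(\phi)\le Ax^{-\beta}$. Since $m(\phi)\le\frac32\|\phi\|_*$, we may take $A=6\|\phi\|_*$ and iterate.

Next fix $\ell$ with $\int_0^{\ve_\ell}6x^{-\beta}\,dx\le\frac12$. The decreasing density $\tL_n1$ has mass at least $\frac12$ on $[\ve_\ell,1]$, so it is at least $\frac12$ on $(0,\ve_\ell]$. Applying $\cL_j\phi\ge\frac13\phi\circ g_j$ a total of $\ell$ times and using \eqref{eq:eps}, we get $\tL_{n+\ell}1\ge3^{-\ell}/2=:\kappa$. For $n<\ell$ the same inequality gives $\tL_n1\ge3^{-n}\ge\kappa$.
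\end{proof}

The next lemma takes the place of distortion estimates.

\begin{lem}\label{lem:lower}
Let $c=\kappa/3$. For every $\phi\in\cD$ and $K\ge1$,
\[
\tL_{K+1}\phi\ge c\int_{\ve_K}^1\phi\,dm\qquad\text{on }(0,1].
\]
\end{lem}

\begin{proof}
Let $\phi_0=\phi$ and $\phi_j=\cA_j\phi_{j-1}\in\cD$. By \eqref{eq:L}, $\cL_{j+1}\phi_j\ge\phi_{j+1}+\frac12\phi_j(1)$. We iterate this. By Lemma~\ref{lem:bounds}, each constant produced keeps at least the fraction $\kappa$ of its value under the later operators. Thus
\[
\tL_{K+1}\phi\ge\frac\kappa2\sum_{j=1}^K\phi_j(1).
\]
On the other hand, $\phi_j(1)=g_j'(1)\phi_{j-1}(\frac12)\ge\frac13\phi_{j-1}(\frac12)$, and so
\[
m(\phi_{j-1})-m(\phi_j)=\int_{1/2}^1\phi_{j-1}\,dm\le\tfrac12\phi_{j-1}(\tfrac12)\le\tfrac32\phi_j(1).
\]
Sum over $1\le j\le K$, and note that $m(\phi_K)=\int_0^{g_1\circ\dots\circ g_K(1)}\phi\,dm\le\int_0^{\ve_K}\phi\,dm$.
\end{proof}

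We state the loss of memory for several pairs of functions at once. A single pair is enough for Theorem~\ref{thm:main}.

\begin{prop}\label{prop:memory}
Let $(\phi_J,\psi_J)$ be finitely many pairs in $\cD$ with $m(\phi_J)=m(\psi_J)$, and let $A=\|\sum_J(\phi_J+\psi_J)\|_*$. Then, for all $n\ge0$,
\[
\sum_J\|\tL_n(\phi_J-\psi_J)\|_1\le CA\rho(n).
\]
\end{prop}

\begin{proof}
Fix $\lambda>1$ with $\lambda^{-\gamma}>1-c$. Put $K_k=\lceil\lambda^k\rceil$, $n_0=0$ and $n_{k+1}=n_k+K_k+1$. Consider one pair $(\phi,\psi)$. Starting from $(\phi^0,\psi^0)=(\phi,\psi)$, we construct $\phi^k,\psi^k\in\cD$ with a common integral $M_k$ such that
\[
\phi^k-\psi^k=\tL_{n_k}(\phi-\psi),\qquad \phi^k+\psi^k\le\tL_{n_k}(\phi+\psi).
\]
Let $e_k=\int_0^{\ve_{K_k}}\tL_{n_k}(\phi+\psi)\,dm$. By Lemma~\ref{lem:lower}, the images of $\phi^k$ and $\psi^k$ under the next $K_k+1$ operators are both at least $c\max\{M_k-e_k,0\}$. Subtracting this constant from the two images defines $\phi^{k+1},\psi^{k+1}\in\cD$, and
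\[
M_{k+1}\le(1-c)M_k+ce_k.
\]
Now sum over the pairs, writing $\bar M_k$ for the sum of the $M_k$. By Lemma~\ref{lem:bounds}, the sum of the $e_k$ is at most $6A\int_0^{\ve_{K_k}}x^{-\beta}\,dx\le CA\lambda^{-\gamma k}$. Hence $\bar M_0\le A$ and $\bar M_{k+1}\le(1-c)\bar M_k+CA\lambda^{-\gamma k}$. By the choice of $\lambda$, this implies $\bar M_k\le CA\lambda^{-\gamma k}$. If $n_k\le n<n_{k+1}$, then $n+1\le C\lambda^k$, and the sum to be estimated is at most $2\bar M_k\le CA\rho(n)$.
\end{proof}

\subsection{Correlation decay, and proof for the theorem}
On the probability space $([0,1],\mu)$, let $X_i=f\circ\tT_i-\mu(f\circ\tT_i)$. Constants now depend on the quantities listed in Section~\ref{sec:results}.

\begin{lem}\label{lem:corr}
The vectors $X_i$ satisfy (A1) and (A2) with $\rho(n)=(n+1)^{-\gamma}$ and $L\le C$.
\end{lem}

\begin{proof}
Condition (A1) is clear. Say that a function has \emph{size} at most $A$ if it equals $\phi-\psi$ with $\phi,\psi\in\cD$ and $\|\phi+\psi\|_*\le A$. By Lemma~\ref{lem:bounds}, a composition of transfer operators multiplies size by at most $6$. Multiplication by a Lipschitz function $v$ multiplies size by at most $5\|v\|_{\Lip}$. Indeed, $v=(v+w)-w$ with $w(x)=\|v\|_{\Lip}(2-x)$, where $v+w$ and $w$ are nonnegative and decreasing, and their sum is at most $5\|v\|_{\Lip}$.

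The variable $\xi$ in (A2) has the form $(v_1\circ\tT_i)(v_2\circ\tT_j)$ with $\|v_1\|_{\Lip},\|v_2\|_{\Lip}\le C$, where $v_1=1$ is allowed. Therefore
\[
\theta:=\tL_j\bigl((\xi-\mu(\xi))\phi_\mu\bigr)=v_2\,\cL_j\cdots\cL_{i+1}\bigl(v_1\tL_i\phi_\mu\bigr)-\mu(\xi)\tL_j\phi_\mu
\]
has size at most $C$ and integral zero. Since $G$ is a function of $\tT_k$, duality and Proposition~\ref{prop:memory} give
\[
|\Cov(\xi,G)|\le\|G\|_\infty\|\cL_k\cdots\cL_{j+1}\theta\|_1\le C\rho(k-j)\|G\|_\infty.\qedhere
\]
\end{proof}

\begin{proof}[Proof for Theorem \ref{thm:main}]
As $\gamma>2$, we have $\sum_p(p+1)\rho(p)<\infty$. Apply Theorem~\ref{thm:lind} to $x\mapsto h(x/\sqrt N)$, noting that $S_0=\sqrt N\,W$ and $V_0=N\Sigma_N$. The Lipschitz constant of this function is at most $CN^{-1/2}\|D^1h\|_\infty$. Gaussian averaging does not increase bounds on derivatives, so each of the $N$ remaining terms is at most $N^{-3/2}\|D^3h\|_\infty$.
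\end{proof}

\section{Proof for Theorem \ref{thm:wass}}\label{sec:wass}

Let $d=1$ and let $h$ be $1$-Lipschitz. Placing two derivatives on the Gaussian density gives $\|h_B'''\|_\infty\le C/B$ for $B>0$. Theorem~\ref{thm:lind} is thus effective when the variance accumulates at a steady pace. We arrange this by cutting the sum once and exchanging the two pieces.

Let $(X_i')$ be an independent copy of $(X_i)$, with tail sums $S_k'$. We first show that a cut has bounded cost. The partition into branches and the bound on their lengths are as in \cite{L}.

\begin{lem}\label{lem:cut}
Let $0\le a<N$ and $P=X_0+\dots+X_{a-1}$. Then $d_{\mathscr W}(P+S_a,P+S_a')\le C$.
\end{lem}

\begin{proof}
Let $J$ run over the $2^a$ intervals on which the branches of $\tT_a$ are defined. Either inverse branch of $T_n$ maps an interval of length $t$ to one of length at most $g_n(t)$, because $g_n$ is concave and $g_n(t)\ge t/2$. By \eqref{eq:eps}, $m(\tT_iJ)\le\ve_{a-i}$ for $i<a$. Since $\sum_k\ve_k<\infty$, the function $P$ stays within $C$ of a constant $p_J$ on $J$. Hence, up to an error $O(1)$, the difference $\bE h(P+S_a)-\bE h(P+S_a')$ equals
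\[
\sum_J\Cov\bigl(1_J,h(p_J+S_a)\bigr)=\sum_{k=a}^{N-1}\sum_J\Cov\bigl(1_J,h(p_J+S_k)-h(p_J+S_{k+1})\bigr).
\]
Each increment of $h$ here is a function of $\tT_k$ bounded by $C$. In absolute value, the inner sum is therefore at most $C\sum_J\|\cL_k\cdots\cL_{a+1}(\phi_J-\psi_J)\|_1$, where
\[
\phi_J=\tL_a(1_J\phi_\mu),\qquad\psi_J=\mu(J)\tL_a\phi_\mu.
\]
Almost everywhere, $\phi_J$ is the function obtained from $\phi_\mu$ by applying one of the two terms of \eqref{eq:L} at each step, so we may take $\phi_J\in\cD$. Also $m(\phi_J)=m(\psi_J)$ and $\sum_J(\phi_J+\psi_J)=2\tL_a\phi_\mu$. Lemma~\ref{lem:bounds} and Proposition~\ref{prop:memory} bound the inner sum by $C\rho(k-a)$, which is summable in $k$.
\end{proof}

\begin{proof}[Proof for Theorem \ref{thm:wass}]
We choose the cut as in the cycle lemma \cite{DM}. The numbers $s_i=\bE(X_iS_0)-\sigma_N^2$, $0\le i<N$, have sum zero. Let $a\in\{0,\dots,N-1\}$ minimize $\sum_{i<a}s_i$. Then $s_a+\dots+s_{a+n-1}\ge0$ for $0\le n\le N$, with indices read modulo $N$. Define
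\[
(Y_0,\dots,Y_{N-1})=(X_a',\dots,X_{N-1}',X_0,\dots,X_{a-1}).
\]
By \eqref{eq:cross}, $\Var(\sum_{i\in\Lambda}X_i)=\sum_{i\in\Lambda}(s_i+\sigma_N^2)+O(1)$ for every interval $\Lambda$. The two blocks of $(Y_i)$ are independent, so
\begin{equation}\label{eq:var}
\Var(Y_0+\dots+Y_{n-1})\ge n\sigma_N^2-C,\qquad V':=\Var(P+S_a')=V_0+O(1).
\end{equation}

The sequence $(Y_i)$ inherits (A1) and (A2). If $\xi$ involves only one block, integrate out the other block and apply Lemma~\ref{lem:corr}. If $\xi=Y_iY_j$ with $i$ in the first block and $j$ in the second, then $Y_i$ is centered and independent of $(Y_j,G)$, so the covariance vanishes.

Apply Theorem~\ref{thm:lind} to $(Y_i)$. By \eqref{eq:var}, $B_n\ge\max\{1,n\sigma_N^2-C\}\ge C^{-1}(1+n\sigma_N^2)$. Since $\sigma_N^2=N^{-1}\sum_n\Delta_n\le C$, we obtain
\[
d_{\mathscr W}\bigl(P+S_a',\sqrt{V'}Z\bigr)\le C+C\sum_{n=0}^{N-1}\frac1{1+n\sigma_N^2}\le C\sigma_N^{-2}\log N.
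\]
Finally, $d_{\mathscr W}(\sqrt{V'}Z,\sqrt{V_0}Z)\le|V'-V_0|^{1/2}\le C$. Together with Lemma~\ref{lem:cut}, this gives $d_{\mathscr W}(S_0,\sqrt{V_0}Z)\le C\sigma_N^{-2}\log N$. Dividing by $\sqrt N$ completes the proof.
\end{proof}

\end{document}
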